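\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\title{Log canonical flips do not terminate up to flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct infinite sequences in which flips alternate with flops.
One starts from a smooth divisor on a smooth projective fourfold, and
another from a dlt fivefold of log general type. No such sequence
starts from a klt pair of log general type.
\end{abstract}

We work over $\mathbf{C}$. By a {\em step} we mean a diagram
$X \to Y \leftarrow X^+$ of small birational contractions of relative
Picard number one between normal projective varieties, such that $X$
and $X^+$ are $\mathbf{Q}$-factorial and some divisor is ample over
$Y$ on $X$ and anti-ample over $Y$ on $X^+$. A step is a {\em flip} of
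$(X,B)$ if $-(K_X+B)$ is ample over $Y$. As in \cite{flops}, it is a
{\em flop} of $(X,B)$ if it is crepant for $K_X+B$ and is a flip for
some klt boundary on $X$.

Kawamata \cite{flops} showed that flops account for the
non-uniqueness of minimal models. Since a flop changes no discrepancy,
it is natural to regard the minimal model program as acting on pairs
up to flops. We say that $(X,B)$ {\em terminates up to flops} if every
sequence of flips and flops starting from $(X,B)$ contains only
finitely many flips. The boundary is always carried along by strict
transform.

\begin{Thm}
(1) For every $n \ge 4$ there are a smooth projective rational variety
$X$ of dimension $n$ and a smooth prime divisor $S$ on it such that
$(X,S)$ does not terminate up to flops.

(2) For every $n \ge 5$ there are a smooth projective variety $T$ of
dimension $n$ and a reduced simple normal crossing divisor $B$ such
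that $K_T+B$ is big and $(T,B)$ does not terminate up to flops.

(3) A projective $\mathbf{Q}$-factorial klt pair $(X,B)$ terminates up
to flops if $K_X+B$ or $B$ is big.
\end{Thm}

In dimension $4$, the sequence in (1)
\[
(X,S) = (X_0,S_0) \dashrightarrow (X_1,S_1) \dashrightarrow (X_2,S_2)
\dashrightarrow \cdots
\]
is defined over $\mathbf{P}^2$ and has the following further
properties.

(a) All the $X_j$ and $S_j$ are smooth.

(b) The step $X_{2i} \dashrightarrow X_{2i+1}$ is a flop of
$(X_{2i},S_{2i})$. The step $X_{2i+1} \dashrightarrow X_{2i+2}$ is the
standard flip of six planes with normal bundle
$\mathcal{O}(-1)^{\oplus 2}$, as in \cite{small}, and these planes are
disjoint from $S_{2i+1}$.

(c) The pairs $(X_4,S_4)$ and $(X_0,S_0)$ are isomorphic over the
complement of a line in $\mathbf{P}^2$. For a general line, we thus
get a birational self-map of a plt pair, projective over
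$\mathbf{A}^2$, which is composed of two flips and two flops.

(d) For every real number $c > 1$, all the steps are flips of the
pairs $(X_j,cS_j)$. So termination in the usual sense fails as soon as
the coefficient of $S$ exceeds $1$.

Shokurov's difficulty \cite{nonvanishing} and the stringy invariants
\cite{Batyrev} depend only on discrepancies, and so does the order on
log canonical divisors studied in \cite{DK}. Parts (1) and (2) show
that no invariant with values in a well-ordered set can be preserved
by all dlt flops and be lowered by all dlt flips.

The theorem does not settle the termination conjecture itself, in
which no flops are allowed. That conjecture was proved for klt pairs
with $K_X+B$ or $B$ big by Hashizume \cite{Hashizume}. In general it
would follow from the ascending chain condition for minimal log
discrepancies, by \cite{Shokurov} and the semicontinuity theorem of
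Landi \cite{Landi}. We also leave open whether klt pairs terminate up
to flops without a bigness assumption. Our flops become inverse flips
for $(X,cS)$ when $c < 1$. The new assertions are (1) and (2). Part (3)
is a short consequence of a finiteness theorem in \cite{Hashizume},
and shows that dlt cannot be replaced by klt in (2).

The construction imitates, by small maps, the elementary
transformations of a ruled surface with centers on a boundary section.
It starts from an elliptic threefold with infinitely many flops, a
phenomenon which goes back to Reid \cite{Reid} (see also \cite{CY}).
We realize these flops by covering involutions, as in \cite{CO}. The
steps are described by variation of GIT quotients
(\cite{Thaddeus}, \cite{HK}). For (2) we pass to a cone. Cones were
used earlier by Gongyo to produce infinitely many log canonical flops
(see \cite{Fujino}).

\begin{proof}
We often denote a divisor and its strict transforms by the same
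letter.

We first explain how flips and flops will be recognized. Let
$X \to Y \leftarrow X^+$ be a step, and let $D$ be numerically trivial
over $Y$ on $X$. On a common resolution, the difference of the
pull-backs of $D$ from $X$ and from $X^+$ is exceptional and
numerically trivial over $X^+$. It vanishes by the negativity lemma.
Hence strict transform preserves numerical equivalence over $Y$, and
the step is crepant for $K_X+B$ if $K_X+B \equiv_Y 0$.

Assume moreover that $(X,B)$ is dlt and that no lc center is contained
in the exceptional locus. Let $D$ be the strict transform of a general
very ample divisor on $X^+$. It contains no lc center, so
$(X,B+\delta D)$ is lc for some $\delta > 0$. Since $(X,0)$ is klt,
the pair $(X,(1-\epsilon)(B+\delta D))$ is klt for $0<\epsilon<1$, and
the step is a flip of this pair when $\epsilon$ is small. Therefore
the step is a flop of $(X,B)$.

For a divisor $F$ on a smooth variety $W$, let $\pi: X(W,F) \to W$ be
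the $\mathbf{P}^1$-bundle with two disjoint sections $S$ and $S'$ such
that
\[
S' \sim S + \pi^*F.
\]
The normal bundles of $S$ and $S'$ are $\mathcal{O}(-F)$ and
$\mathcal{O}(F)$. The next lemma turns one flop of the base into a
flop and a flip.

\begin{Lem}\label{move}
Let $W$ be a smooth projective threefold, and let
$\phi: W \to \bar W$ be a contraction of relative Picard number one
onto a projective variety, which contracts finitely many
$(-1,-1)$-curves to ordinary double points. Let $W^+$ be its flop, and
let $F$ be a divisor of degree $1$ on each contracted curve. Then the
natural birational map factors into two steps over $\bar W$,
\[
X(W,F) \dashrightarrow X' \dashrightarrow X(W^+,F),
\]
where $X'$ and the strict transform of $S$ on it are smooth.

The first step contracts the copies in $S$ of the flopping curves, and
is a flop of $(X(W,F),S)$. The second is a flip of $(X',S)$. It
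contracts one plane with normal bundle $\mathcal{O}(-1)^{\oplus 2}$
over each double point, disjoint from $S$, and it extracts the copies
in $S'$ of the flopped curves. In both steps $\pi^*F$ has degree $1$
on the contracted lines.
\end{Lem}

\begin{proof}
Set
\[
Z = \text{Spec}_{\bar W} \bigoplus_{k \in \mathbf{Z}}
\phi_*\mathcal{O}_W(kF).
\]
The algebra is finitely generated, because $F$ is relatively ample on
$W$ and $-F$ is so on $W^+$. Away from the double points, $Z$ is a
$\mathbf{G}_m$-torsor. Over an analytic neighborhood of a double
point, it is an open subset of $\mathbf{A}^4$, with coordinates
$x = (x_1,x_2)$ of weight $1$ and $y = (y_1,y_2)$ of weight $-1$. The
quotients of $\{x \ne 0\}$ and $\{y \ne 0\}$ are $W$ and $W^+$.

Let $\mathbf{G}_m^2$ act on $Z \times \mathbf{A}^2$ with the weights
\[
\begin{array}{cccc}
x & z' & z & y \\
(1,0) & (0,1) & (-1,1) & (-1,0)
\end{array}
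\]
where $z,z'$ are the coordinates of $\mathbf{A}^2$. The rays through
$(0,1)$ and $(-1,1)$ divide the upper half plane into three chambers.
From right to left, their semistable loci are
\[
\begin{split}
&\{x \ne 0,\ (z,z') \ne 0\}, \\
&\{x \ne 0,\ z \ne 0\} \cup \{z \ne 0,\ z' \ne 0\}
\cup \{z' \ne 0,\ y \ne 0\}, \\
&\{y \ne 0,\ (z,z') \ne 0\}.
\end{split}
\]
Away from the double points, all three are $\{(z,z') \ne 0\}$. The
action on each locus is free, so the quotients are smooth, and they
are projective over $\bar W$. The first and the third are $X(W,F)$ and
$X(W^+,F)$, with $S = \{z=0\}$ and $S' = \{z'=0\}$. Let $X'$ be the
second. The divisor $\{z=0\}$ on it is smooth. The three quotients are
isomorphic in codimension $1$ and have Picard number $2$ over
$\bar W$. Hence their contractions to the quotients on the two walls
have relative Picard number one.

The first wall crossing takes place in $\{z' \ne 0\}$. After setting
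$z'=1$, it is the passage from $\{x \ne 0\}$ to $\{(y,z) \ne 0\}$ for
the $\mathbf{G}_m$-action on $(x_1,x_2,y_1,y_2,z)$ with weights
\begin{equation}\label{first}
(1,1,-1,-1,-1).
\end{equation}
The degree of $-K$ on a contracted line is the sum of the weights. So
$K$ has degree $1$ on the line $\{y=z=0\}$, and $S$ has degree $-1$.
The only lc center is $S$, hence this step is a flop.

The second wall crossing takes place in $\{z \ne 0\}$, that is, away
from $S$. After setting $z=1$, it is the passage from
$\{(x,z') \ne 0\}$ to $\{y \ne 0\}$ for the action on
$(x_1,x_2,z',y_1,y_2)$ with weights
\begin{equation}\label{second}
(1,1,1,-1,-1).
\end{equation}
The plane $\{y=0\}$ is replaced by the line $\{x=z'=0\}$, and $K+S$
has degree $-1$ on a line in the plane. In both cases the character
$(1,0)$, which corresponds to $\pi^*F$, has weight $1$.
\end{proof}

We now prove (1). Let
$W \subset \mathbf{P}^1 \times \mathbf{P}^1 \times \mathbf{P}^2$ be a
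general hypersurface of tridegree $(2,2,1)$. It is smooth. It is
rational, because its equation is linear on the last factor. By the
Lefschetz theorem, $\text{Pic}(W)$ is generated by the pull-backs
$H_1,H_2,H$ of the hyperplane classes.

Write the equation as $as_0^2+bs_0s_1+cs_1^2=0$, where $(s_0:s_1)$ are
coordinates on the first factor and $a,b,c$ are forms of bidegree
$(2,1)$ on $\mathbf{P}^1 \times \mathbf{P}^2$. The three divisors
defined by $a,b,c$ meet transversally in $(2H_2+H)^3=6$ points. The
projection $q: W \to \mathbf{P}^1 \times \mathbf{P}^2$ is finite of
degree $2$ outside these points. Its Stein factorization contracts six
$(-1,-1)$-curves $C$ to the ordinary double points of the double cover
$w^2=b^2-4ac$. We have
\[
(H_1 \cdot C)=1, \qquad (H_2 \cdot C)=(H \cdot C)=0,
\]
so this contraction has relative Picard number one.

The covering involution $\iota_1: W \dashrightarrow W$ fixes $H_2$ and
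$H$. The divisor $\{s_1=0\}$ maps birationally onto $\{a=0\}$, and
therefore
\[
\iota_1^*H_1 = q^*q_*H_1 - H_1 = -H_1+2H_2+H.
\]
This divisor has degree $-1$ on $C$. Thus $\iota_1$ identifies the
flop of the six curves with $W$. By exchanging the first two factors,
we get a second involution $\iota_2$, which flops six curves of
$H_2$-degree $1$. Both involutions are defined over $\mathbf{P}^2$.

Let $W_0 \dashrightarrow W_1 \dashrightarrow \cdots$ be the sequence
of flops $\iota_1,\iota_2,\iota_1,\iota_2,\dots$, in which every $W_i$
is a copy of $W$. Set $F = H_1-H_2$ on $W_0$. By the above formula and
induction, the strict transform of $F$ on $W_i$ is
\[
F_i = (-1)^i(H_1-H_2)+iH.
\]
It has degree $1$ on the curves contracted by the flop
$W_i \dashrightarrow W_{i+1}$. So Lemma~\ref{move} applies for every
$i$. We set $X_{2i} = X(W_i,F_i)$, and take for $X_{2i+1}$ the
intermediate variety given by the lemma.

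This gives an infinite sequence with the properties (a) and (b). We
obtain (c) from $F_2=F_0+2H$. The degree of $K+cS$ on the contracted
lines is alternately $1-c$ and $-1$, which gives (d). Taking the
product with $\mathbf{P}^{n-4}$, we obtain (1).

For (2), we need to know that the whole sequence is obtained by moving
a divisor along a single line. Let $p: X_j \to \mathbf{P}^2$ be the
projection, and write the steps as $X_{j-1} \to Y_j \leftarrow X_j$.
We denote pull-backs from $W_0$ to $X_0$ by the same letters, and set
\[
A = 4H_1-3F+2S', \qquad L_u = A-uF \quad (u \in \mathbf{Q}).
\]

\begin{Lem}\label{line}
The divisor $L_u$ is $p$-semiample on $X_j$ for
$2j-1 \le u \le 2j+1$, and $p$-ample if both inequalities are strict.
For $j \ge 1$, the ample model of $L_{2j-1}$ over $\mathbf{P}^2$ is
$Y_j$.
\end{Lem}

\begin{proof}
Set $M_t = H_1-tF$ on $W_0$. By induction on $i$, the strict
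transforms of $M_i$ and $M_{i+1}$ on $W_i$ agree with $H_1$ and $H_2$
modulo $H$, in this order for even $i$ and in the other order for odd
$i$. Hence $M_t$ is $p$-semiample on $W_i$ for $i \le t \le i+1$, and
$p$-ample for $i<t<i+1$. Moreover $M_{i+1}$ defines over
$\mathbf{P}^2$ the flopping contractions of $W_i$ and $W_{i+1}$. On
$X_{2i}$ we have
\[
L_u \sim_{\mathbf{Q}} 4\pi^*M_{(u+3)/4}+2S'
\sim_{\mathbf{Q}} 4\pi^*M_{(u+1)/4}+2S.
\]
If $4i-1 \le u \le 4i+1$, then both indices lie in $[i,i+1]$. Since
$S \cap S' = \emptyset$, it follows that $L_u$ is $p$-semiample.

Let $\Gamma$ be a curve contracted by $p$ such that
$(L_u \cdot \Gamma)=0$. It is not a fiber of $\pi$. If $u > 4i-1$,
then $M_{(u+1)/4}$ is $p$-ample, and so $\Gamma \subset S$. If
$u < 4i+1$, then $\Gamma \subset S'$ in the same way. Thus $L_u$ is
$p$-ample in the open interval.

For $u=4i+1$, the curves $\Gamma$ are exactly the flopping curves of
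$W_i$, lying in $S$. For $u=4i-1$ and $i \ge 1$, they are exactly the
curves extracted by $W_{i-1} \dashrightarrow W_i$, lying in $S'$. By
Lemma~\ref{move}, the ample models are $Y_{2i+1}$ and $Y_{2i}$,
respectively.

On $X_{2i+1}$, the divisors $L_{4i+1}$ and $L_{4i+3}$ are therefore
pulled back from $p$-ample divisors on $Y_{2i+1}$ and $Y_{2i+2}$. No
curve is contracted by both morphisms, since $F$ is negative on the
curves contracted by the first and positive on those contracted by the
second. So every positive combination of the two divisors is
$p$-ample.
\end{proof}

Let $\Lambda = \mathbf{Z}A \oplus \mathbf{Z}F$, and let $G$ be the
torus with character lattice $\Lambda$. We fix an integer $N > 0$ and
set
\[
R = \bigoplus_{m \ge 0,\ -m \le k \le (2N+1)m}
p_*\mathcal{O}_{X_0}(mA-kF), \qquad
V = \text{Spec}_{\mathbf{P}^2} R.
\]
By Lemma~\ref{line}, the cone of weights is a finite union of cones,
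each spanned by two divisors which are $p$-semiample on one of the
$X_j$. Hence $R$ is finitely generated, by Zariski's theorem that the
multi-section ring of semiample divisors is finitely generated
(cf.\ \cite{HK}).

For $-1<u<2N+1$, let $V(u) \subset V$ be the semistable locus of the
character $L_u$, and let $Y(u)$ be the ample model of $L_u$. It is one
of the $X_j$ or $Y_j$, so it is isomorphic to $X_0$ in codimension
$1$. By inverting sections of multiples of $L_u$, we find that
\[
V(u) = \text{Spec}_{Y(u)} \bigoplus_{D \in \Lambda}
\mathcal{O}_{Y(u)}(D).
\]
For $2j-1<u<2j+1$, this is a $G$-torsor over $X_j$ which does not
depend on $u$. For $u=2j-1$, it is a $G$-torsor outside the six
singular points of $Y_j$. At each of these points $L_{2j-1}$ is
Cartier, and $F$ generates the analytic local class group. So near
such a point $V(2j-1)$ is analytically an open subset of
$\mathbf{G}_m \times \mathbf{A}^5$, and the kernel $G_j$ of the
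character $L_{2j-1}$ acts on $\mathbf{A}^5$ with the weights
(\ref{first}) for odd $j$ and (\ref{second}) for even $j$. In
particular, every $V(u)$ is smooth, and so is the divisor $\tilde S$
on it which lies over $S$.

For $r \in V$, let $I(r)$ be the set of $u$ such that $r \in V(u)$. It
is an interval, closed in $(-1,2N+1)$, whose end points are odd
integers.

Let $G$ act on $V \times \mathbf{A}^1$, where the new coordinate $e$
has weight $-A$. The functions of weight $lL_u$ are the sums of terms
$fe^s$, where $s \ge 0$ and $f$ has weight $lL_u+sA$. Hence, for
$u>0$, a point $(r,e)$ is semistable for $L_u$ if and only if
\begin{equation}\label{ss}
e = 0 \text{ and } u \in I(r), \quad \text{or} \quad
e \ne 0 \text{ and } I(r) \cap (0,u] \ne \emptyset.
\end{equation}
For $0 \le j \le N$, let $T_j^o$ be the quotient for
$u = 2j+\frac 12$. The graded algebra which defines it does not depend
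on $N$, so we obtain a variety $T_j^o$ of dimension $5$ for every $j$.
All of them are projective over the relative cone
\[
Q^o = \text{Spec}_{\mathbf{P}^2} \bigoplus_{s \ge 0}
p_*\mathcal{O}_{X_0}(sA).
\]
Let $E_j$ and $P_j$ be the divisors on $T_j^o$ defined by $e=0$ and by
$\tilde S$.

The quotient of $V(2j+\frac 12) \times \mathbf{A}^1$ is an open
neighborhood of $E_j$. It is the total space of
$\mathcal{O}_{X_j}(-A)$, in which $E_j$ is the zero section and $P_j$
is the inverse image of $S_j$. For $j=0$ it is all of $T_0^o$. Thus
the pair $(T_j^o,E_j+P_j)$ is log smooth near $E_j$, and
\begin{equation}\label{adjunction}
(K_{T_j^o}+E_j+P_j) \vert_{E_j} = K_{X_j}+S_j.
\end{equation}
The group $G_k$ acts on $e$ with the weight $-(2k-1) \ne 0$. Therefore
all the semistable points have finite stabilizers, and the action is
free in codimension $1$. It follows that $T_j^o$ has only quotient
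singularities, and that $(T_j^o,P_j)$ is plt away from $E_j$. So
$(T_j^o,E_j+P_j)$ is $\mathbf{Q}$-factorial and dlt.

We compare $T_{j-1}^o$ with $T_j^o$. Both are projective over the
quotient for $u=2j-1$. A point which is semistable on both sides of
this wall is stable on the wall, and the two morphisms are
isomorphisms there. By (\ref{ss}), the points which become unstable as
$u$ passes the wall are those for which $e=0$ and $r$ lies over the
exceptional locus of $X_{j-1} \to Y_j$. For the points which become
semistable, the left end point of $I(r)$ is $2j-1$. All of these
points lie in $V(2j-1) \times \mathbf{A}^1$. There the wall crossing
is the one for the $G_j$-action on $\mathbf{A}^6$ with weights
\[
(1,1,-1,-1,-1,-(2j-1)) \quad \text{or} \quad
(1,1,1,-1,-1,-(2j-1)),
\]
according to whether $j$ is odd or even.

Hence both contractions are small. The curves contracted on
$T_{j-1}^o$ are exactly the curves in $E_{j-1} \cong X_{j-1}$ which
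are contracted by $X_{j-1} \to Y_j$, so they are numerically
proportional. The character $F$ is relatively ample on one side and
relatively anti-ample on the other. By (\ref{adjunction}), the degree
of $K+E_{j-1}+P_{j-1}$ on a contracted line is $0$ for odd $j$ and
$-1$ for even $j$.

It remains to compactify. Let $Q \supset Q^o$ be the relative
projective cone over $\mathbf{P}^2$. Let $T_0 \supset T_0^o$ be the
$\mathbf{P}^1$-bundle over $X_0$ obtained by adding the section at
infinity. The birational morphism $T_0 \to Q$ contracts $E_0$ onto the
vertex section. The flopping curves of $\iota_1$ and $\iota_2$ lie
over finitely many points of $\mathbf{P}^2$. Hence there is a finite
subset $\Sigma$ of the vertex section, independent of $j$, such that
$T_j^o$ and $T_0^o$ agree over $Q^o \setminus \Sigma$. By gluing, we
obtain projective morphisms $T_j \to Q$ which agree over
$Q \setminus \Sigma$. We denote the closure of $P_j$ by the same
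letter.

Let $D$ be the pull-back of a general member of a sufficiently
positive very ample linear system on $Q$. This member avoids $\Sigma$.
Set $B_j = E_j+P_j+D$. Then $B_0$ has simple normal crossings,
$K_{T_0}+B_0$ is big, and every $(T_j,B_j)$ is dlt. The divisor $D$ is
disjoint from the exceptional loci of all the steps, and these loci
contain no lc center. Therefore $T_{j-1} \dashrightarrow T_j$ is a
flop of $(T_{j-1},B_{j-1})$ for odd $j$, and a flip for even $j$. This
proves (2) for $n=5$. For larger $n$ we take the product with $n-5$
curves of genus $2$.

Finally we prove (3). We use the following result
(\cite{Hashizume}~Theorem~1.3). Let $X$ be a projective
$\mathbf{Q}$-factorial variety. Let $\mathcal{F}$ be a set of small
birational maps $\psi: X \dashrightarrow X'$ to projective
$\mathbf{Q}$-factorial varieties which contains the identity. Assume
that for every effective $\mathbf{R}$-divisor $L$ on $X$ there is
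$\eta > 0$ such that $(X',\eta\psi_*M)$ is klt for all
$\psi \in \mathcal{F}$ and all effective $M \sim_{\mathbf{R}} L$. Then
$\mathcal{F}$ is finite up to isomorphisms compatible with the maps
from $X$.

Let $\mathcal{F}$ be the set of all finite compositions of flips and
flops starting from $(X,B)$. Given $L$, we write whichever of $K_X+B$
and $B$ is big as $\beta L+\Gamma$ up to $\mathbf{R}$-linear
equivalence, with $\beta>0$ and $\Gamma \ge 0$. For an effective
$M \sim_{\mathbf{R}} L$ we set, in the respective cases,
\[
\Delta = B+\gamma(\beta M+\Gamma) \quad \text{or} \quad
\Delta = (1-\gamma)B+\gamma(\beta M+\Gamma).
\]
The pull-backs of the divisors $M$ to a fixed log resolution of
$(X,B)$ have bounded multiplicities. Hence there is $0<\gamma<1$,
independent of $M$, such that $(X,\Delta)$ is klt.

The divisor $K_X+\Delta$ is $\mathbf{R}$-linearly equivalent to a
positive multiple of $K_X+B$. So no $\psi \in \mathcal{F}$ decreases a
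discrepancy of $(X,\Delta)$. Thus $(X',\psi_*\Delta)$ is klt, and so
is $(X',\gamma\beta\psi_*M)$. We conclude that $\mathcal{F}$ is
finite.

Discrepancies never decrease along a sequence of flips and flops, and
each flip increases at least one of them. So two models which are
separated by a flip are different members of $\mathcal{F}$, and the
number of flips is finite.
\end{proof}

\end{document}
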